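\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{definition}[thm]{Definition}

\title{\textbf{Colorings of Rectangle Hypergraphs of Large Girth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that points and axis-parallel rectangles define $m$-uniform hypergraphs of arbitrarily large girth and chromatic number, for every $m\geq 3$. This answers a question of Dam\'asdi, which was open even for linear $3$-uniform hypergraphs. More precisely, for all fixed $m,g\geq 3$, the smallest independence number of such a hypergraph with $n$ vertices and girth at least $g$ is $\Theta\bigl(n(\log\log n/\log n)^{1/(m-1)}\bigr)$. The construction is random and resembles the stages of Chekan and Ueckerdt. As an application, we obtain graphs of separation dimension $4$ with arbitrarily large girth and chromatic number. By a theorem of Scott and Wood, this is impossible in dimension $3$.
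\end{abstract}

\section{Introduction}

A \emph{rectangle hypergraph} is a hypergraph $\HH=(V,\EE)$ on a finite point set $V\subset\mathbb{R}^2$ in which every hyperedge has the form $V\cap R$ for an axis-parallel rectangle $R$. We say that $R$ \emph{captures} this hyperedge. Not every captured set has to be a hyperedge.

A set of vertices is \emph{independent} if it contains no hyperedge. The \emph{independence number} $\alpha(\HH)$ is the largest size of an independent set, and the \emph{chromatic number} $\chi(\HH)$ is the least number of independent sets that cover $V$. A \emph{cycle} of length $\ell\geq2$ is a sequence $(v_1,E_1,\dots,v_\ell,E_\ell)$ of distinct vertices and distinct hyperedges with $v_i,v_{i+1}\in E_i$ for all $i$, where $v_{\ell+1}=v_1$. The \emph{girth} is the length of a shortest cycle. A hypergraph of girth at least $3$ is \emph{linear}, that is, any two of its hyperedges share at most one vertex.

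Rectangle hypergraphs can have large uniformity and large chromatic number at the same time. The subject of this paper is whether they can also be free of short cycles.

\begin{quest}[Dam\'asdi {\cite[Problem 5.1]{Dam}}]\label{q:main}
Given $m$, $g$ and $k$, is there an $m$-uniform rectangle hypergraph with girth at least $g$ and chromatic number at least $k$?
\end{quest}

The case $m=g=3$ is posed separately as an open problem in \cite[Problem 5.2]{Dam}. For abstract hypergraphs the answer is positive, by a classical theorem of Erd\H{o}s and Hajnal~\cite{EH}. Background on colorings of geometric hypergraphs can be found in the survey~\cite{Survey}.

\subsection{Related Work}

The following results give rectangle hypergraphs that need many colors.
\begin{itemize}
\item Chen, Pach, Szegedy and Tardos~\cite{CPST} used random point sets to show that the chromatic number is unbounded for every uniformity.
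\item Chekan and Ueckerdt~\cite{CU} gave an explicit example that is not $2$-colorable, for every uniformity. Its hyperedges are root-to-leaf paths in a forest and runs of consecutive vertices in so-called stages.
\item Dam\'asdi~\cite{Dam} gave explicit examples for every uniformity and every number of colors, and answered Question~\ref{q:main} positively for $m=2$. He points out that his approach fails for $m=3$ because different paths overlap in more than one vertex.
\item For $m=2$ and without a girth condition, Jin, Kwan and Lichev~\cite{JKL} showed that the graph of all captured pairs of a random point set typically has independence number $\Theta(n\log\log n/\log n)$. See Tomon~\cite{Tom} for more recent work on graphs.
\end{itemize}
In the other direction, Ackerman and Pinchasi~\cite{AP} proved that $O(\log n)$ colors suffice for $n$ points whenever $m\geq3$.

Our application concerns a related graph parameter. A linear order of the vertices of a graph \emph{separates} two disjoint edges if both ends of one edge precede both ends of the other. The \emph{separation dimension} is the least number of linear orders such that any two disjoint edges are separated by one of them.
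\begin{itemize}
\item Alon et al.~\cite{ABCMR} proved that graphs of bounded separation dimension have at most polylogarithmic average degree, and asked how sparse they must be.
\item Scott and Wood~\cite{SW} proved that graphs of separation dimension at most $3$ have bounded average degree and bounded chromatic number.
\item Tomon and Zakharov~\cite{TZ} showed that the average degree is unbounded in dimension $4$. Their examples are bipartite, and we know of no earlier result that decides whether the chromatic number is bounded.
\end{itemize}

\subsection{Our Results}

We answer Question~\ref{q:main} positively, and we determine how small the independence number can be. For all fixed $m,g\geq3$, the minimum of $\alpha(\HH)$ over all $m$-uniform rectangle hypergraphs with $n$ vertices and girth at least $g$ is
\[
\Theta\left(n\left(\frac{\log\log n}{\log n}\right)^{1/(m-1)}\right).
\]
Thus the girth affects only the constant factor. The lower bound is proved in Section~\ref{sec:lower} (Theorem~\ref{thm:lower}) and the upper bound in Section~\ref{sec:stages} (Theorem~\ref{thm:upper}). In Section~\ref{sec:sep} we deduce that graphs of separation dimension $4$ can have arbitrarily large girth and chromatic number (Theorem~\ref{thm:sep}).

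The first construction resembles the stages of Chekan and Ueckerdt~\cite{CU}, and the second uses them. A stage is an ordered set of vertices that is cut into runs, and its child stages inherit their order from subsets of it. Hence vertices that are scattered over a stage can become consecutive further down. In \cite{CU}, every subset of the right size gets a child stage made of new vertices. In Section~\ref{sec:stages} we give each stage only a constant number of children. They partition the stage, and each takes one random vertex from every run. Then two vertices never share a run twice.

Two ingredients of the first construction are borrowed. Revealing the $x$-coordinates digit by digit and then taking a union bound over all vertex sets is the method of \cite{CPST}. Deleting the few short cycles of a random hypergraph goes back to \cite{EH}. The point set that we obtain is a Hammersley set, randomly scrambled in the manner of Owen~\cite{Owen}.

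\paragraph{Assumptions and Notation.}
We write $[m]=\{1,\dots,m\}$. Points have pairwise different $x$-coordinates and pairwise different $y$-coordinates, which can be arranged by enlarging the rectangles slightly and perturbing the points. If $v_1,\dots,v_m$ are points listed from bottom to top, their \emph{pattern} is the permutation $\pi$ of $[m]$ such that $v_i$ is the $\pi(i)$-th of them from the left. Deleting a vertex also deletes the hyperedges that contain it, so a rectangle hypergraph remains one. All implicit constants depend only on $m$ and $g$.

\section{Independent Sets in Linear Rectangle Hypergraphs}\label{sec:lower}

We first show that linear rectangle hypergraphs have few hyperedges. The proof is a halving argument of the kind used in \cite{AP}.

\begin{lem}\label{lem:edges}
For $m\geq3$, a linear $m$-uniform rectangle hypergraph on $n$ vertices has at most $2n\lceil\log_2n\rceil$ hyperedges.
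\end{lem}

\begin{proof}
Split $V$ by a vertical line into sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. It suffices to show that at most $2n$ hyperedges meet both sides, since we can then recurse on each side.

Such a hyperedge $E$ has at least two vertices in one side $V'$. Choose $p,q\in E\cap V'$ that are consecutive in the vertical order of $E\cap V'$, where $p$ is farther from the line than $q$. The rectangle capturing $E$ contains $p$ and $q$ and crosses the line. So it contains every point of $V'$ that is closer to the line than $p$ and has its height between those of $p$ and $q$. By the choice of $p$ and $q$, there is no such point. Hence, among the points of $V'$ closer to the line than $p$, the point $q$ is the first one above $p$ or the first one below $p$. This leaves at most $2n$ possible pairs $(p,q)$, and by linearity each of them lies in at most one hyperedge.
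\end{proof}

\begin{thm}[Duke, Lefmann and R\"odl~\cite{DLR}]\label{thm:dlr}
For every $m\geq3$ there are $\gamma>0$ and $\Delta_0$ such that, for $\Delta\geq\Delta_0$, every linear $m$-uniform hypergraph with $n$ vertices and maximum degree at most $\Delta$ has an independent set of size at least $\gamma n(\ln\Delta/\Delta)^{1/(m-1)}$.
\end{thm}

\begin{thm}\label{thm:lower}
For $m\geq3$, every linear $m$-uniform rectangle hypergraph $\HH$ on $n$ vertices satisfies $\alpha(\HH)=\Omega\bigl(n(\log\log n/\log n)^{1/(m-1)}\bigr)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:edges}, at least half of the vertices have degree at most $\Delta=4m\lceil\log_2n\rceil$. Delete the other vertices and apply Theorem~\ref{thm:dlr}.
\end{proof}

\section{Rectangle Hypergraphs from Random Stages}\label{sec:stages}

Throughout this section we fix $m,g\geq3$ and a permutation $\pi$ of $[m]$. A cycle is \emph{short} if its length is less than $g$. Let $b=(3m)^{12gm}$. We only use that $b$ is a perfect cube and that
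\begin{equation}\label{eq:b}
b\geq\max\bigl\{g^3,\ (2m)^{12},\ 4(m!)^2,\ 16g^2(3m)^{2g}\bigr\}.
\end{equation}

\begin{definition}\label{def:stages}
For $L\geq1$, the random $m$-uniform hypergraph $\St_L$ has the vertex set $V=\{0,\dots,b^L-1\}$. For $0\leq j\leq L$, a \emph{$j$-interval} is a subset of $V$ of the form $\{ab^j,\dots,(a+1)b^j-1\}$ with $a$ an integer. So two vertices lie in the same $j$-interval if and only if their base-$b$ digits agree in the positions $j,\dots,L-1$, where position $0$ is the least significant. Every $(j+1)$-interval is the union of $b$ many $j$-intervals, which we call its \emph{parts}.

For each \emph{level} $j=0,\dots,L$ we partition $V$ into \emph{stages}, each containing exactly one vertex of every $j$-interval. The only stage on level $0$ is $V$. Let $S$ be a stage on level $j<L$. The $(j+1)$-intervals cut $S$ into \emph{blocks} of $b$ consecutive vertices. For each block, independently of all other choices, we take a uniformly random bijection from the block to $[b]$. The value of a vertex $v$ is its \emph{label} $\lambda_j(v)$. The \emph{children} of $S$ are the stages
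\[
S_a=\{v\in S : \lambda_j(v)=a\},\qquad a\in[b],
\]
on level $j+1$. In every block on level $j$, the vertices with the labels $1,\dots,m$ form a \emph{hyperedge on level $j$}.

The \emph{word} of a vertex $v$ is $\lambda_0(v)\lambda_1(v)\cdots\lambda_{L-1}(v)$. Two vertices lie in the same stage on level $j$ if and only if their words agree in the first $j$ letters.
\end{definition}

On each level there are exactly $b^{L-1}$ hyperedges, and they are pairwise disjoint. Two vertices of a block go to different children. Hence \emph{two vertices share at most one block}, and $\St_L$ is always linear.

\begin{lem}\label{lem:realize}
Every outcome of $\St_L$ can be drawn as a rectangle hypergraph in which a hyperedge $v_1<\dots<v_m$ on level $j$ has the pattern $i\mapsto\lambda_j(v_i)$.
\end{lem}

\begin{proof}
The stages on level $L$ are single vertices, so all words are different. Give $v$ the $y$-coordinate $v$, and as $x$-coordinate the rank of its word in the lexicographic order. The hyperedge in a block $S\cap I$ equals $(S_1\cup\dots\cup S_m)\cap I$. The set $S_1\cup\dots\cup S_m$ is captured by a vertical strip, and the interval $I$ by a horizontal strip. The intersection of these strips captures the hyperedge. The words of its vertices first differ in the letter $\lambda_j$, which gives the pattern.
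\end{proof}

For upper bounds on probabilities, the words of a few vertices may be treated as independent.

\begin{lem}\label{lem:words}
Let $u_1,\dots,u_s$ be distinct vertices, where $s^3\leq b$, and let $w_1,\dots,w_s$ be words over $[b]$ of total length $t$. The probability that the word of $u_i$ starts with $w_i$ for all $i$ is at most $2b^{-t}$.
\end{lem}

\begin{proof}
We may assume that the event is possible. Test the $t$ prescribed labels level by level, and within a level one vertex after another. Condition on all labels of the lower levels and on the success of all previous tests. The next test succeeds with probability $1/b$ if it is the first test in its block, and with probability at most $1/(b-s)$ otherwise. As long as all tests succeed, the words $w_i$ determine which case occurs. Since two vertices share at most one block, the second case occurs at most $\binom s2$ times. The lemma follows from $(1-s/b)^{\binom s2}\geq1-s^3/(2b)\geq1/2$.
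\end{proof}

An $m$-set is a \emph{$j$-candidate} if its vertices lie in $m$ different parts of one $(j+1)$-interval. A set is a $j$-candidate for at most one $j$, and every hyperedge on level $j$ is a $j$-candidate. Put
\[
p_j=b^{-(m-1)j}\binom bm^{-1}.
\]

\begin{lem}\label{lem:candidates}
Let $E$ be a $j$-candidate and let $E'\neq E$ be a $j'$-candidate.
\begin{enumerate}
\item[(i)] $E$ is a hyperedge with probability $p_j$, and a hyperedge with pattern $\pi$ with probability $p_j/m!$.
\item[(ii)] $E$ and $E'$ are both hyperedges with probability at most $2\binom bm^2p_jp_{j'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) No two vertices of $E$ share a block on a level below $j$, so their labels on these levels are independent and uniform. With probability $b^{-(m-1)j}$ their words agree in the first $j$ letters, and then $E$ lies in one block on level $j$. In that case every injection $E\to[b]$ is equally likely to be given by $\lambda_j$.

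(ii) Assume $j\leq j'$. If $|E\cap E'|\geq2$, the probability is $0$ by linearity. Otherwise, the words of $E$ must have a common prefix of length $j$, and those of $E'$ a common prefix of length $j'$. If $E\cap E'=\emptyset$, there are $b^{j+j'}$ choices for the two prefixes, and each prescribes $mj+mj'$ labels. If $|E\cap E'|=1$, the second prefix determines the first. So there are $b^{j'}$ choices, and each prescribes $(m-1)j+mj'$ labels. In both cases Lemma~\ref{lem:words} gives the bound $2b^{-(m-1)(j+j')}$.
\end{proof}

\subsection{Short Cycles}

The \emph{span} of a cycle is the difference between the highest and the lowest level of its hyperedges. It is at least $1$, because hyperedges on the same level are disjoint. We show that short cycles become exponentially rare as their span grows.

\begin{lem}\label{lem:cycles}
Let $j$ be a level and $r\geq1$. The expected number of short cycles $(v_1,E_1,\dots,v_\ell,E_\ell)$ in $\St_L$ with span at least $r$ and with $E_1$ on level $j$ is at most $b^{L-1-r/2}$.
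\end{lem}

\begin{proof}
Fix $\ell<g$ and the levels $j_1,\dots,j_\ell$ of $E_1,\dots,E_\ell$. Let $j^-$ and $j^+$ be their minimum and maximum, and let $t=j^+-j^-$. A cycle with these levels is determined by $v_1,\dots,v_\ell$. For every $i$ it satisfies the following conditions.
\begin{itemize}
\item[(a)] The digits of $v_i$ and $v_{i+1}$ agree in every position $s>j_i$.
\item[(b)] $\lambda_s(v_i)=\lambda_s(v_{i+1})$ for every $s<j_i$.
\item[(c)] $\lambda_{j_i}(v_i)\in[m]$.
\end{itemize}
We count the ways to choose the digits and the labels of $v_1,\dots,v_\ell$ subject to (a)--(c), separately for each $s\in\{0,\dots,L-1\}$. Let $d_s$ be the number of indices $i$ with $j_i<s$, and $e_s$ the number with $j_i=s$.

If $s\leq j^+$, then $d_s<\ell$. The equalities (a) divide the cyclic sequence $v_1,\dots,v_\ell$ into $\ell-d_s$ arcs, so there are $b^{\ell-d_s}$ choices for the digits in position $s$. If $s>j^+$, there are $b$ choices.

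If $s\geq j^-$, then the equalities (b) divide the sequence into $d_s+e_s\geq1$ arcs. Each $v_i$ with $j_i=s$ is the last vertex of its arc, so by (c) the labels of $e_s$ different arcs lie in $[m]$. This leaves at most $b^{d_s}m^{e_s}$ choices for the labels on level $s$. If $s<j^-$, there are $b$ choices.

Together, we have at most $b^\ell m^{e_s}$ choices for each of the $t+1$ values $j^-\leq s\leq j^+$, and at most $b^{\ell+1}$ choices for every other $s$. Since $\sum_se_s=\ell$, the product is at most $b^{\ell L}m^\ell b^{L-1-t}$. By Lemma~\ref{lem:words}, any $\ell$ distinct vertices receive given words with probability at most $2b^{-\ell L}$. So the expected number of cycles with levels $j_1,\dots,j_\ell$ is at most $2m^\ell b^{L-1-t}$.

For given $\ell$ and $t$, there are at most $(2t+1)^{\ell-1}\leq3^{gt}$ sequences of levels with $j_1=j$. Summing over $\ell$ and $t$ and using \eqref{eq:b}, we obtain at most
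\[
2gm^gb^{L-1}\sum_{t\geq r}\Bigl(\frac{3^g}{b}\Bigr)^t
\leq b^{L-1}\Bigl(\frac{4g(3m)^g}{b}\Bigr)^r
\leq b^{L-1-r/2}.\qedhere
\]
\end{proof}

Call a hyperedge of $\St_L$ \emph{good} if it has pattern $\pi$ and lies on no short cycle of $\St_L$.

\begin{cor}\label{cor:good}
Every $j$-candidate is a good hyperedge with probability at least $p_j/(2\,m!)$.
\end{cor}

\begin{proof}
Consider the permutations of $V$ that map $i$-intervals to $i$-intervals for every $i$. They preserve the distribution of $\St_L$ as an abstract hypergraph, and they act transitively on the $j$-candidates. So all $j$-candidates have the same probability $q_j$ of being a hyperedge on a short cycle. Therefore $q_j/p_j$ is the expected fraction of the $b^{L-1}$ hyperedges on level $j$ that lie on a short cycle. By Lemma~\ref{lem:cycles} with $r=1$, this fraction is at most $b^{-1/2}\leq1/(2\,m!)$. Now apply Lemma~\ref{lem:candidates}(i).
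\end{proof}

\subsection{Dense Sets Contain Good Hyperedges}

In this subsection we work in $\St_T$ for some $T\geq1$, and we put
\[
N=b^T\qquad\text{and}\qquad\delta=N^{-2/3}.
\]
A set of density $\delta$ may contain no candidate at all on some levels. However, an entropy argument shows that it contains many candidates in total.

\begin{lem}\label{lem:entropy}
Let $A$ be a set of at least $\delta N$ vertices of $\St_T$. Let $\mu$ be the expected number of hyperedges contained in $A$. Then $\mu\geq T\delta^{m-1}|A|/(144^mb)$.
\end{lem}

\begin{proof}
Let $I$ range over all $(j+1)$-intervals with $0\leq j<T$ that meet $A$, and write $a(I)=|A\cap I|$. Note that $\sum_Ia(I)=T|A|$. Let $h(I)\in[0,1]$ be the entropy, to base $b$, of the part of $I$ that contains a uniformly random vertex of $A\cap I$. Reveal the digits of a uniformly random vertex of $A$, starting with the most significant one. The chain rule gives
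\begin{equation}\label{eq:chain}
\sum_Ia(I)h(I)=|A|\log_b|A|\geq T|A|/3.
\end{equation}

Call $I$ \emph{concentrated} if some $m-1$ of its parts contain more than $\frac{11}{12}a(I)$ vertices of $A$. Conditioning on whether the random vertex lies in these parts, we get
\[
h(I)\leq\log_b2+\log_bm+\tfrac1{12}\leq\tfrac16.
\]
So the concentrated intervals contribute at most $T|A|/6$ to the left side of \eqref{eq:chain}. Call $I$ \emph{sparse} if $a(I)<\delta|I|/12$. For each $j$, the sparse $(j+1)$-intervals contain at most $\delta N/12\leq|A|/12$ vertices of $A$. So the sparse intervals contribute at most $T|A|/12$. Call all remaining intervals \emph{useful}. Then
\begin{equation}\label{eq:useful}
\sum_{I\text{ useful}}a(I)\geq T|A|/12.
\end{equation}

Let $I$ be a useful $(j+1)$-interval. We can form a $j$-candidate in $A\cap I$ by choosing $m$ vertices one after another, each from a new part. As $I$ is not concentrated, there are at least $a(I)/12$ options in each step. So $A\cap I$ contains at least $(a(I)/12)^m/m!$ such candidates. Moreover, $p_j\geq m!/(b|I|^{m-1})$. As $I$ is not sparse, these candidates contribute to $\mu$ at least
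\[
\frac{a(I)}{12b}\left(\frac{a(I)}{12|I|}\right)^{m-1}\geq\frac{a(I)}{12b}\left(\frac{\delta}{144}\right)^{m-1}.
\]
Different intervals give different candidates, so the lemma follows from \eqref{eq:useful}.
\end{proof}

\begin{lem}\label{lem:window}
There is a constant $c=c(m,g)>0$ such that every set $A$ of at least $\delta N$ vertices of $\St_T$ contains a good hyperedge with probability at least $c\,T\delta^{m-1}|A|$.
\end{lem}

\begin{proof}
Let $Z$ be the number of good hyperedges in $A$, let $\mu$ be as in Lemma~\ref{lem:entropy}, and put $K=2\binom bm^2$. Corollary~\ref{cor:good} gives $\Ex Z\geq\mu/(2\,m!)$, and Lemma~\ref{lem:candidates} gives $\Ex Z^2\leq\mu+K\mu^2$. By the Cauchy--Schwarz inequality,
\[
\Pr[Z>0]\geq\frac{(\Ex Z)^2}{\Ex Z^2}\geq\frac{\mu}{4(m!)^2(1+K\mu)}\geq\frac{\min\{\mu,1\}}{4(m!)^2(1+K)}.
\]
Since $m\geq3$, we have $T\delta^{m-1}|A|\leq TN^{-1/3}\leq1$. The claim now follows from Lemma~\ref{lem:entropy}.
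\end{proof}

\subsection{Large Girth and Small Independence Number}

We now apply Lemma~\ref{lem:window} on many ranges of $T$ consecutive levels. Between these ranges we leave gaps, so that few short cycles use more than one of them.

\begin{thm}\label{thm:upper}
Let $m,g\geq3$ and let $\pi$ be a permutation of $[m]$. For every sufficiently large $n$ there is an $m$-uniform rectangle hypergraph $\HH$ with $n$ vertices and girth at least $g$, in which every hyperedge has pattern $\pi$, such that
\[
\alpha(\HH)=O\bigl(n(\log\log n/\log n)^{1/(m-1)}\bigr).
\]
\end{thm}

\begin{proof}
Let $T$ be large, let $N=b^T$ and $\delta=N^{-2/3}$, and let $c$ be the constant from Lemma~\ref{lem:window}. Put
\[
Q=\left\lceil\frac{3\ln b}{c\,\delta^{m-1}}\right\rceil,\qquad L=(2m+1)QT,\qquad n_T=b^L.
\]
As $b$ is a cube, $\delta n_T$ is an integer. We consider $\St_L$, drawn as in Lemma~\ref{lem:realize}.

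For $i=0,\dots,Q-1$, \emph{phase} $i$ consists of the $T$ levels $h,\dots,h+T-1$, where $h=i(2m+1)T$. A \emph{window} of this phase is the intersection of a stage on level $h$ with an $(h+T)$-interval. The windows of the phase partition $V$ into sets of size $N$, and they are determined by the labels on the levels below $h$. Every block on a level of the phase lies in one window.

Identify each window with $\{0,\dots,N-1\}$ in the order-preserving way. Then the $(h+j)$-intervals cut it into $j$-intervals. So, given the labels on the levels below $h$, the labels of the phase define independent copies of $\St_T$, one on each window. We \emph{keep} a hyperedge if its level belongs to a phase and it is good in the copy of $\St_T$ on its window. All kept hyperedges have pattern $\pi$.

First we bound the independence number. Fix a set $A\subseteq V$ of size $2\delta n_T$, fix a phase, and condition on all lower levels. The windows $W$ with $|A\cap W|<\delta N$ contain fewer than $\delta n_T$ vertices of $A$ in total. So the other windows contain at least $\delta n_T$ vertices of $A$. By Lemma~\ref{lem:window}, the conditional probability that $A$ contains no kept hyperedge of this phase is at most
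\[
\prod_{W:\,|A\cap W|\geq\delta N}\bigl(1-c\,T\delta^{m-1}|A\cap W|\bigr)\leq\exp(-c\,T\delta^mn_T).
\]
Whether a hyperedge is kept does not depend on later phases. Multiplying over the $Q$ phases, we see that $A$ contains no kept hyperedge with probability at most
\[
\exp(-c\,QT\delta^mn_T)\leq N^{-3\delta n_T}.
\]
There are at most $(e/(2\delta))^{2\delta n_T}\leq N^{2\delta n_T}$ choices for $A$. Hence, with probability greater than $1/2$, every set of $2\delta n_T$ vertices contains a kept hyperedge.

Next consider a short cycle of kept hyperedges. If all of them belonged to one phase, they would lie in one window and would not be good. So the cycle uses two phases, and its span is at least $2mT$. By Lemma~\ref{lem:cycles}, the expected number of such cycles is at most $L\,b^{L-1-mT}=(n_T/b)\,L/N^m$. This is at most $n_T/b$ for large $T$, because $L=O(TN^{2(m-1)/3})$. By Markov's inequality, with probability greater than $1/2$ there are at most $n_T/2$ such cycles.

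Fix an outcome with both properties, take the kept hyperedges, and delete one vertex of each short cycle. This gives a rectangle hypergraph $\HH_T$ of girth at least $g$ with
\[
n_T/2\leq|V(\HH_T)|\leq n_T\qquad\text{and}\qquad\alpha(\HH_T)\leq2\delta n_T\leq4\delta\,|V(\HH_T)|.
\]

Finally, given $n$, choose the largest $T$ with $n_T\leq n$. We have $\log n_T=\Theta(T\delta^{-(m-1)})$, and hence $\log n_{T+1}=O(\log n_T)$. It follows that $\log n=\Theta(T\delta^{-(m-1)})$ and $\log\log n=\Theta(T)$. Thus $\delta^{m-1}=\Theta(\log\log n/\log n)$. Place $\lceil n/|V(\HH_T)|\rceil$ copies of $\HH_T$ in disjoint boxes along a diagonal line. Their union has between $n$ and $2n$ vertices, and independence number at most $8\delta n$. Deleting the surplus vertices gives $\HH$.
\end{proof}

Since $\chi(\HH)\geq n/\alpha(\HH)$, we obtain the answer to Question~\ref{q:main}.

\begin{cor}\label{cor:main}
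For all $m,g\geq3$, every $k$ and every permutation $\pi$ of $[m]$, there is an $m$-uniform rectangle hypergraph with girth at least $g$ and chromatic number at least $k$ in which every hyperedge has pattern $\pi$. With $n$ vertices, one can achieve chromatic number $\Omega\bigl((\log n/\log\log n)^{1/(m-1)}\bigr)$.
\end{cor}

\section{Graphs of Separation Dimension Four}\label{sec:sep}

In this section, stages consist of new vertices, as in \cite{CU}. We also take over the drawing rule of \cite{CU}: different stages occupy disjoint ranges, and the children of a vertex form a descending sequence next to it. The underlying graphs come from Tutte's construction~\cite{Des} in its version for large girth~\cite{KN}. Recursive drawings in two orders appear in \cite{KrN,Dam}. Our contribution is the choice of four orders and the invariant (S2) below. From Corollary~\ref{cor:main} we need the prescribed pattern, but not the rectangles.

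\begin{thm}\label{thm:sep}
For all $k\geq1$ and $g\geq3$ there is a graph with separation dimension at most $4$, girth at least $g$ and chromatic number at least $k$.
\end{thm}

\begin{proof}
By induction on $k$, we construct such a graph with at least three vertices, together with linear orders $<_1,\dots,<_4$ that have the following properties.
\begin{itemize}
\item[(S1)] Any two disjoint edges are separated by one of the four orders.
\item[(S2)] For every edge $uv$ and every vertex $w\notin\{u,v\}$, either there is an $i\in\{1,2\}$ such that $w$ is not between $u$ and $v$ in $<_i$, or there is an $i\in\{3,4\}$ such that $w$ comes after both $u$ and $v$ in $<_i$.
\end{itemize}
For $k=1$, take three isolated vertices in any orders. Now let $G$ be the graph for $k$, and let $m=|V(G)|$. Reading $<_1$ as the horizontal and $<_2$ as the vertical order gives $V(G)$ a pattern $\pi$. By Corollary~\ref{cor:main}, there is an $m$-uniform hypergraph $\HH$ on a planar point set $W$, with girth at least $g$ and $\chi(\HH)>k$, whose hyperedges $E_1,\dots,E_M$ all have pattern $\pi$.

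The graph $G'$ consists of the independent set $W$ and disjoint copies $G_1,\dots,G_M$ of $G$, which are its \emph{stages}. For each $t\in[M]$, take the bijection $V(G_t)\to E_t$ that maps $<_1$ to the horizontal order and $<_2$ to the vertical order. Join each vertex of $G_t$ to its image, which we call its \emph{parent}. A \emph{family} consists of a vertex of $W$ and all its children. It contains at most one vertex of each stage.

In a proper $k$-coloring of $G'$, some $E_t$ would be monochromatic, and then $G_t$ would use at most $k-1$ colors. Hence $\chi(G')\geq k+1$. A cycle of $G'$ inside one stage has length at least $g$. Any other cycle alternates between distinct vertices $w_1,\dots,w_r$ of $W$ and paths inside stages. The two neighbors of $w_i$ on the cycle lie in different stages, so $r\geq2$. We obtain a closed walk of length $2r$ without backtracking in the incidence graph of $\HH$. So $\HH$ has a cycle of length at most $r$, and $r\geq g$. Thus $G'$ has girth at least $g$.

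We define the four orders on $G'$ as follows.
\begin{itemize}
\item The order $<_1$ lists the families one after another, in the horizontal order of $W$. Within a family, the children come by increasing stage index, followed by the parent.
\item The order $<_2$ lists the families in the vertical order of $W$. Within a family, the children come by decreasing stage index, followed by the parent.
\item The order $<_3$ lists $G_1,\dots,G_M$, each in its own order $<_3$, and then $W$.
\item The order $<_4$ lists $G_M,\dots,G_1$, each in its own order $<_4$, and then $W$.
\end{itemize}
On each stage, the four new orders agree with the old ones.

We check (S2). First let $uv$ be an edge inside a stage. If $w$ is in the same stage, the claim holds by induction. Otherwise $w$ comes after this whole stage in $<_3$ or in $<_4$. Now let $v$ be the parent of $u$. If $w$ is in another family, then it is not between $u$ and $v$ in $<_1$. If $w$ is another child of $v$, then it precedes both $u$ and $v$ in $<_1$ or in $<_2$.

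We check (S1). Two disjoint edges in the same stage are separated by induction, and edges in different stages are separated by $<_3$. Two disjoint edges between children and parents lie in different families, so they are separated by $<_1$. It remains to consider an edge $uv$ inside a stage and an edge $wp$, where $p$ is the parent of $w\notin\{u,v\}$. If $w$ comes after $u$ and $v$ in $<_3$ or in $<_4$, then so does $p$, and we are done. Otherwise $w$ lies in the same stage as $uv$, and by (S2) it is not between $u$ and $v$ in $<_i$ for some $i\in\{1,2\}$. The vertices $u,v,w$ belong to three different families, and every family is consecutive in $<_i$. Hence $<_i$ separates $uv$ and $wp$.
\end{proof}

By the theorem of Scott and Wood~\cite{SW}, the number $4$ in Theorem~\ref{thm:sep} cannot be lowered.

\section*{Conclusions}

Forbidding short cycles does not bound the chromatic number of $m$-uniform rectangle hypergraphs. For $m\geq3$, the smallest independence number even has the same order of magnitude for every fixed girth $g\geq3$.

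We have not determined the growth of the chromatic number itself. Its maximum for $n$ vertices is $\Omega\bigl((\log n/\log\log n)^{1/(m-1)}\bigr)$ by Corollary~\ref{cor:main} and $O(\log n)$ by \cite{AP}. Is the lower bound tight when the girth is large?

Our construction is probabilistic, whereas those in \cite{CU,Dam} are explicit. It would be interesting to have an explicit answer to Question~\ref{q:main}. Finally, the graphs in Theorem~\ref{thm:sep} are very large compared with their chromatic number. Can an $n$-vertex graph of separation dimension $4$ require $(\log n)^{\Omega(1)}$ colors?

\end{document}
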